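\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\calB}{\mathcal B}
\newcommand{\calH}{\mathcal H}
\newcommand{\calY}{\mathcal Y}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Szeg\H o limit theorems on rectifiable sets]{Szeg\H o limit theorems for Berezin--Toeplitz operators carried by arbitrary submanifolds and rectifiable sets}
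\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P\'erez-Esteva and Uribe proved a Szeg\H o limit theorem for Berezin--Toeplitz operators whose symbol is a smooth density on an isotropic or co-isotropic submanifold of $\C^N$. We prove such a theorem, with an explicit limit, for every integrable density on every rectifiable subset of a quantized K\"ahler manifold of bounded geometry. The local form of the theorem characterizes rectifiable measures. In $\C^N$ we find the exact decay required of a monotone test function at zero. We also obtain the limit of the spectrum and of the norm, and for smooth data a complete asymptotic expansion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of the main results}

Let $X$ be a complete K\"ahler manifold of complex dimension $N$ and bounded geometry. Let $L\to X$ be a Hermitian holomorphic line bundle whose curvature defines the metric, normalized so that the weight $e^{-|z|^2}$ gives the Euclidean metric. Denote by $\calB_k$ the space of square-integrable holomorphic sections of $L^k$. The main examples are the Bargmann spaces of $\C^N$, the weighted Bergman spaces of the ball, and the quantizations of compact K\"ahler manifolds.

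After choosing a unit vector in the fiber over $w$, define the coherent state $e_w\in\calB_k$ by $\inner{\psi}{e_w}=(\pi/k)^{N/2}\psi(w)$. The operator $P_w=\inner{\cdot}{e_w}e_w$ does not depend on the choice.

Let $1\le d\le 2N$ and let $\Gamma\subset X$ be a \emph{$d$-rectifiable} Borel set. This means that, up to a null set for the Hausdorff measure $\calH^d$, it is covered by countably many $d$-dimensional $C^1$ submanifolds. Put $\sigma=\calH^d|_\Gamma$. An approximate tangent plane $T_w\Gamma$ exists $\sigma$-almost everywhere. For $a\in L^1(\sigma)$, the Toeplitz operator with symbol $a\,d\sigma$ is $T_{ad\sigma}=(k/\pi)^N\int aP_w\,d\sigma$. We study its rescaling
\begin{equation}\label{defS}
S_a=\Big(\frac\pi k\Big)^{N-d/2}T_{ad\sigma}=\Big(\frac k\pi\Big)^{d/2}\int_\Gamma a(w)P_w\,d\sigma(w)
\end{equation}
as $k\to\infty$. We allow $a$ to take values in the Hermitian $D\times D$ matrices, in which case $S_a$ acts on $\calB_k\otimes\C^D$ and $|a|$ is the operator norm. This covers singular values as well: for a complex function $b$, the amplitude $\left(\begin{smallmatrix}0&b\\ \bar b&0\end{smallmatrix}\right)$ produces the singular values of $S_b$, with both signs.

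For $a\ge0$ these operators are, up to a factor, the mixed states studied by Le Floch \cite{LF}. P\'erez-Esteva and Uribe \cite{PU} treated $X=\C^N$ with $\Gamma$ smooth and $a\in C_0^\infty(\Gamma)$. They computed the asymptotic moments for every such $\Gamma$, and proved a Szeg\H o theorem when $\Gamma$ is isotropic or co-isotropic, $a\geq0$, and the test function is $O(t^p)$ at zero for some $p>0$. They also noted the case of complex submanifolds and predicted an extension to compact manifolds. Ram\'irez Monta\~no obtained the isotropic and co-isotropic theorem on the ball (see the account in \cite[\S1]{CM}). For absolutely continuous symbols, that is $d=2N$, see Camper and Mitkovski \cite{CM} on rough symbols and Ioos, Lu, Ma and Marinescu \cite{ILMM} on non-compact manifolds. Here we remove both the symplectic and the smoothness hypotheses.

\subsection{The model measure}
Let $V\subset\C^N$ be a real subspace of dimension $d$. As in \cite{PU}, let $K_V:V\to V$ be the complex structure $J$ followed by the orthogonal projection onto $V$. Its non-zero eigenvalues are $\pm i\lambda_1,\dots,\pm i\lambda_r$, with $0<\lambda_\ell\le1$. Set
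\[
d_0=d-2r,\qquad q_\ell=\frac{1-\lambda_\ell}{1+\lambda_\ell},\qquad
\Lambda_V=\frac{2^{d/2}}{\prod_\ell(1+\lambda_\ell)} .
\]
Define a measure $\nu_V$ on $(0,\Lambda_V]$ by
\begin{equation}\label{defnu}
\int\varphi\,d\nu_V=\frac{\lambda_1\cdots\lambda_r}{(2\sqrt\pi)^{d_0}}\sum_{n\in\N^r}\int_{\R^{d_0}}
\varphi\big(\Lambda_V\,q_1^{n_1}\cdots q_r^{n_r}\,e^{-|\xi|^2/2}\big)\,d\xi ,
\end{equation}
with the conventions $0\in\N$, $0^0=1$ and $\varphi(0)=0$. The sum runs over the Landau levels of the symplectic form restricted to $V$, as in the Weyl laws for magnetic Laplacians of Colin de Verdi\`ere \cite{CdV} and Demailly \cite{De}. Summing the geometric series gives, for every real $p>0$,
\begin{equation}\label{mellin}
\int t^p\,d\nu_V=\frac{2^{d(p-1)/2}}{\Delta_p(V)},\qquad
\Delta_p(V)=p^{d_0/2}\prod_{\ell=1}^r\frac{(1+\lambda_\ell)^p-(1-\lambda_\ell)^p}{2\lambda_\ell}.
\end{equation}
For integer $p$, $\Delta_p$ is the quantity that appears in the moment formula of \cite{PU}. Since $\Delta_1=1$, the measure $dm_V=t\,d\nu_V$ is a probability measure. We write $\nu_w$, $m_w$, $\Lambda_w$ when $V=T_w\Gamma$.

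\subsection{The Szeg\H o limit theorem}

\begin{theorem}\label{Szego}
Let $\Gamma$ be $d$-rectifiable and let $a\in L^1(\sigma)$ be Hermitian. For every continuous $\varphi$ on $\R$ with $|\varphi(t)|\le C|t|$,
\begin{equation}\label{limit}
\lim_{k\to\infty}\Big(\frac\pi k\Big)^{d/2}\Tr\varphi(S_a)=\int_\Gamma\int_0^\infty\tr\varphi\big(t\,a(w)\big)\,d\nu_w(t)\,d\sigma(w).
\end{equation}
\end{theorem}

We write the right-hand side as $\int\varphi\,d\rho$, where $\rho$ is a measure on $\R\setminus\{0\}$. To enlarge the class of test functions we use two size conditions.
\begin{itemize}
\item[(M)] $a$ vanishes outside a compact set $F$ which, for each $\eps\le1$, is covered by at most $C\eps^{-d}$ balls of radius $\eps$.
\item[(A)] $\sigma(\{a\ne0\}\cap B(x,\eps))\le C\eps^d$ for all $x\in X$ and $\eps>0$.
\end{itemize}
Both hold if $\Gamma$ is a $C^1$ submanifold and $a$ has compact support in $\Gamma$. For $\tau\ge3$ put
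\[
W(\tau)=\begin{cases}\tau^{N-d/2}&\text{if $X$ is compact},\\ (\tau/\log\tau)^N&\text{if }X=\C^N,\\ \tau^N&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{Test}
Let $\varphi$ be continuous with $\varphi(0)=0$, and put $\varphi^*(t)=\max_{|s|\le t}|\varphi(s)|$. The bound on $\varphi$ in Theorem \ref{Szego} can be relaxed at zero, at infinity, or both.
\begin{itemize}
\item[(a)] Under {\rm(M)}, the bound for $|t|\le1$ can be replaced by
\begin{equation}\label{dini}
\int_0^{e^{-3}}W\big(\log(1/t)\big)\,d\varphi^*(t)<\infty .
\end{equation}
\item[(b)] Under {\rm(A)}, the bound for $|t|\ge1$ can be replaced by $|\varphi(t)|\le\Phi(|t|)$, where $\Phi$ is convex and increasing, $\Phi(0)=0$, and $\Phi(C|a|)\in L^1(\sigma)$ for all $C$. If $a$ is also bounded, no condition at infinity is needed.
\end{itemize}
Condition \eqref{dini} is sharp in the following sense. Suppose it fails for an even $\varphi$ that is non-decreasing on $[0,\infty)$.
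\begin{itemize}
\item[(c)] If $X=\C^N$, then for every $d$ there is a $\Gamma$, independent of $\varphi$ and satisfying {\rm(M)} with $a=1$, such that $\Tr\varphi(S_a)=\infty$ for every $k$.
\item[(d)] If $X$ is compact and $T_w\Gamma+JT_w\Gamma=T_wX$ on a subset of $\{a\neq0\}$ of positive measure, then both sides of \eqref{limit} are infinite.
\end{itemize}
\end{theorem}

\begin{remark}
For isotropic $\Gamma$ we have $r=0$ and $d_0=d$. For co-isotropic $\Gamma$ all $\lambda_\ell=1$ and $d_0=2N-d$. In both cases $\Lambda_w=2^{d_0/2}$ and only $n=0$ contributes to \eqref{defnu}. The operator of \cite{PU} is $2^{-d_0/2}S_a$, and polar coordinates in $\xi$ turn Theorem \ref{Test} into their Szeg\H o theorem.
\end{remark}

\subsection{The local law and its converse}
Theorem \ref{Szego} is obtained by integrating a pointwise statement, for which rectifiability is exactly the right hypothesis.

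\begin{theorem}\label{Converse}
Let $\mu\ne0$ be any finite positive Borel measure on $X$ and let $s>0$ be real. Let $m_{k,x}$ be the spectral measure of $(k/\pi)^{s/2}\int P_w\,d\mu(w)$ in the vector $e_x$. The following are equivalent.
\begin{itemize}
\item[(i)] For $\mu$-almost every $x$, $m_{k,x}$ converges weakly to a probability measure on $[0,\infty)$ other than $\delta_0$.
\item[(ii)] $s$ is an integer and $\mu=a\calH^s|_\Gamma$ for some $s$-rectifiable $\Gamma$ and some density $a$.
\end{itemize}
The limit is then the image of $m_x$ under $t\mapsto a(x)t$.
\end{theorem}

We do not claim that convergence of the traces alone implies rectifiability. Rectifiable measures also arise, for a fixed operator and by other methods, in the eigenvalue asymptotics of Birman--Schwinger operators \cite{RT}.

\subsection{Corollaries and further results}

\subsubsection{Weyl estimates}
In the setting of Theorem \ref{Szego}, let $I$ be an interval at positive distance from $0$ with $\rho(\partial I)=0$. Then the number $N_I(k)$ of eigenvalues of $S_a$ in $I$ satisfies
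\[
\lim_{k\to\infty}(\pi/k)^{d/2}N_I(k)=\rho(I).
\]
This follows by approximating the indicator of $I$ from above and below. We do not estimate the remainder in this count.

\subsubsection{Schatten norms and entropy}
\begin{corollary}
Let $\Gamma$ be a $C^1$ submanifold and let $a$ be a scalar function of compact support. If $p>0$ and $a\in L^{\max(p,1)}(\sigma)$ is complex-valued, then
\[
\lim_{k\to\infty}\Big(\frac\pi k\Big)^{d/2}\Tr|S_a|^p=2^{d(p-1)/2}\int_\Gamma\frac{|a(w)|^p}{\Delta_p(T_w\Gamma)}\,d\sigma(w).
\]
If $a\ge0$, $\int a\,d\sigma=1$ and $a\log(1+a)\in L^1(\sigma)$, then the entropy of the state $S_a/\Tr S_a$ equals
\[
\frac d2\log\frac k{2\pi}+\int_\Gamma a\Big(-\log a+\frac{d_0}2+\sum_{\ell=1}^r\frac{(1+\lambda_\ell)\log(1+\lambda_\ell)-(1-\lambda_\ell)\log(1-\lambda_\ell)}{2\lambda_\ell}\Big)d\sigma+o(1).
\]
\end{corollary}
\begin{proof}
Apply Theorem \ref{Test} to $|t|^p$ and to $t\log|t|$, and use \eqref{mellin} and its derivative at $p=1$. The entropy is $\log\Tr S_a-\Tr(S_a\log S_a)/\Tr S_a$, and $\Tr S_a\sim(k/\pi)^{d/2}$.
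\end{proof}

\subsubsection{The spectrum and the norm}
\begin{theorem}\label{Spectrum}
Let $\Gamma$ be a $C^1$ submanifold and let $a$ be real, continuous and of compact support. Then $\spec(S_a)\cup\{0\}$ converges in the Hausdorff distance to
\[
\Sigma=\{0\}\cup\overline{\bigcup_{w\in\Gamma}a(w)\supp\nu_w}.
\]
In particular $\norm{S_a}\to\max_w|a(w)|\Lambda_w$.
\end{theorem}
For Lagrangian $\Gamma$ and $0\le a\not\equiv0$ this gives $\norm{T_{ad\sigma}}\sim(2k/\pi)^{N/2}\max a$. The corresponding lower bound is obtained in \cite[\S6]{PU} under a Bohr--Sommerfeld condition.

\subsubsection{The complete expansion}
\begin{theorem}\label{Expansion}
Let $\Gamma$ be any smooth submanifold, let $a\in C_0^\infty(\Gamma)$ be real, and let $\varphi\in C^\infty(\R)$ with $\varphi(0)=0$. Then
\[
\Big(\frac\pi k\Big)^{d/2}\Tr\varphi(S_a)\sim\sum_{j\ge0}c_j(\varphi)\,k^{-j},\qquad c_0(\varphi)=\int\varphi\,d\rho .
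\]
\end{theorem}
The rank of $K_{T_w\Gamma}$ is not assumed to be constant.

\subsection{Examples}
For a symplectic surface, $r=1$ and $\nu_w=\lambda\sum_n\delta_{2q^n/(1+\lambda)}$. If the surface is closed, $a=1$, and $\lambda\in(0,1)$ is constant, then the eigenvalues cluster at the points $2q^n/(1+\lambda)$, with $\lambda|\Gamma|k/\pi+o(k)$ of them in each cluster.

The surface $x_2=x_1^2/2$, $y_2=0$ in $\C^2$ is an example in \cite{PU} to which their Szeg\H o theorem does not apply. There $\lambda=(1+x_1^2)^{-1/2}$ and $\lambda\,d\sigma=dx_1dy_1$, so
\[
\lim_{k\to\infty}\frac\pi k\Tr\varphi(S_a)=\sum_{n\ge0}\iint\varphi\Big(\frac{2a\,(1-\lambda)^n}{(1+\lambda)^{n+1}}\Big)dx_1\,dy_1 .
\]

\medskip
Section 2 collects the kernel estimates. Theorems \ref{Szego} and \ref{Test} are proved in \S3, and Theorems \ref{Converse}, \ref{Spectrum} and \ref{Expansion} in \S\S4, 5 and 6. A Gaussian integral is evaluated in the appendix. In place of stationary phase we take local limits of spectral measures, an idea familiar from the theory of graph limits \cite{BS}. For an integrable amplitude the global moments need not stay bounded, but the moments at almost every point converge.

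\section{Kernels and first estimates}

Throughout, $k$ is large (arbitrary if $X=\C^N$) and constants do not depend on $k$. We write
\[
\kappa_k(x,y)=\inner{e_y}{e_x},\qquad d_k=\sqrt k\,\dist,\qquad\sigma_k=(k/\pi)^{d/2}\sigma,
\]
and, for $u,v\in\C^N$,
\[
\kappa_0(u,v)=e^{-|u-v|^2/2+i\omega(u,v)},\qquad\omega(u,v)=\operatorname{Im}(u\cdot\bar v).
\]
Thus $\kappa_k$ is $(\pi/k)^N$ times the Bergman kernel. We use two known facts. The first is the estimate of Ma and Marinescu \cite[Theorem 0.1 and its holomorphic version]{MM2}:
\begin{equation}\label{K1}
|\kappa_k(x,y)|\le Ce^{-c\,d_k(x,y)}\qquad(x,y\in X).
\end{equation}
The second is the expansion of Dai, Liu and Ma \cite[Theorem 4.18$'$]{DLM}; see \cite[Theorem 6.1.1]{MM1} for non-compact $X$. Put $h=k^{-1/2}$ and choose the unit vectors in the fibers near $x$ by radial parallel transport. For $x$ in a compact set there is $\delta>0$ such that, for all $n\geq1$ and $u,v\in T_xX$ with $|u|,|v|<\delta/h$, uniformly,
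\begin{equation}\label{K2}
\kappa_k(\exp_xhu,\exp_xhv)=\sum_{j<n}h^jp_{j,x}(u,v)\kappa_0(u,v)
+O\big(h^n(1+|u|+|v|)^{M_n}e^{-c|u-v|}\big)+O(h^\infty).
\end{equation}
Here $p_{0,x}=1$, and $p_{j,x}$ is a polynomial with the parity of $j$ that depends smoothly on $x$. (We have absorbed the Taylor expansion of the volume density into the $p_{j,x}$.) In $\C^N$ the left-hand side is exactly $\kappa_0(u,v)$. In particular $\norm{e_x}\le C$, and $\norm{e_x}\to1$ locally uniformly.

It follows that $S_a$ is of trace class, with
\begin{equation}\label{trnorm}
\norm{S_a}_1\le Ck^{d/2}\norm a_{L^1}.
\end{equation}
If $\xi_i(w)$ is an orthonormal eigenbasis of $a(w)$ with eigenvalues $\alpha_i(w)$, then for bounded Borel $g$,
\begin{equation}\label{trace}
\Big(\frac\pi k\Big)^{d/2}\Tr\big(S_ag(S_a)\big)=\int_\Gamma\sum_i\alpha_i\,\inner{g(S_a)(e_w\otimes\xi_i)}{e_w\otimes\xi_i}\,d\sigma(w).
\end{equation}
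Summing over shells shows that, if a measure satisfies $\mu(B(x,\eps))\le C\eps^d$ for all $\eps$, then for $\gamma>0$ and $R\ge0$,
\begin{equation}\label{tail}
k^{d/2}\int_{d_k(x,w)\ge R}e^{-\gamma d_k(x,w)}\,d\mu(w)\le C_\gamma e^{-\gamma R/2}.
\end{equation}

\begin{lemma}\label{Bounds}
Let $a$ be bounded and satisfy {\rm(A)}; the integral \eqref{defS} is understood weakly if $a\notin L^1$. Then $\norm{S_a}\le C_0\norm a_\infty$, where $C_0$ depends only on $X$ and the constant in {\rm(A)}. If $a$ is a real scalar function, then for all $j,m\ge0$ and $t\in\R$,
\begin{align}
|\inner{S_a^je_y}{e_x}|&\le C^{j+1}e^{-c\,d_k(x,y)/2},\label{powers}\\
|\inner{e^{itS_a}e_y}{e_x}|&\le C_m\jap t^m\jap{d_k(x,y)}^{-m},\label{prop}
\end{align}
where $\jap t=1+|t|$.
\end{lemma}
\begin{proof}
We have $S_a=\mathcal R^*a\mathcal R$, where $\mathcal R\psi(w)=\inner\psi{e_w}$ maps to $L^2(\{a\ne0\},\sigma_k)$. The kernel of $\mathcal R\mathcal R^*$ is $\kappa_k$, so the norm bound follows from Schur's test, \eqref{K1} and \eqref{tail}. The same two estimates and the triangle inequality give \eqref{powers} by induction. Summing the exponential series and using unitarity, we bound the left side of \eqref{prop} by $C\min(1,e^{C|t|-cd_k(x,y)/2})$. This implies \eqref{prop}.
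\end{proof}

\section{Proof of the Szeg\H o limit theorem}

\subsection{The local moments}
Let $x_k\to x$, and identify $T_{x_k}X$ with $T_xX\cong\C^N$ by a continuous unitary frame. Let $\mu_k$ be the image of the matrix-valued measure $a\sigma_k$, restricted to a fixed small ball around $x_k$, under $w\mapsto\sqrt k\exp_{x_k}^{-1}w$.

\begin{proposition}\label{Local}
Assume that $\int_{B(x_k,\eps)}|a|\,d\sigma\le C\eps^d$ for all $k$ and $\eps$, and that $\mu_k\to\pi^{-d/2}a(x)\calH^d|_V$ vaguely for some $d$-plane $V$. Let $\xi$ be a unit eigenvector of $a(x)$ with eigenvalue $\alpha$. Then the spectral measure of $S_a$ in $e_{x_k}\otimes\xi$ converges, weakly and with all its moments, to the image of $m_V$ under $t\mapsto\alpha t$.
\end{proposition}
\begin{proof}
The total mass tends to $1$. For $n\geq1$ the $n$-th moment is
\[
\int_{\Gamma^n}\kappa_k(x_k,w_1)\kappa_k(w_1,w_2)\cdots\kappa_k(w_n,x_k)\,\inner{a(w_1)\cdots a(w_n)\xi}\xi\,d\sigma_k^{\otimes n}.
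\]
The closed polygon $x_k,w_1,\dots,w_n,x_k$ has length at least $\frac2n\sum_j\dist(x_k,w_j)$. By \eqref{K1}, the product of the kernels is therefore at most $C^{n+1}\prod_je^{-2c\,d_k(x_k,w_j)/n}$. By \eqref{tail}, the region where some $d_k(x_k,w_j)\ge R$ contributes an amount that tends to $0$ as $R\to\infty$, uniformly in $k$.

On bounded sets of the rescaled variables, $\kappa_k\to\kappa_0$ uniformly by \eqref{K2}. The measures $\mu_k$ have locally bounded total variation, uniformly in $k$, so their $n$-fold products converge vaguely. Hence the moment tends to
\[
\alpha^n\pi^{-nd/2}\int_{V^n}\kappa_0(0,v_1)\kappa_0(v_1,v_2)\cdots\kappa_0(v_n,0)\,dv=\alpha^n\int t^n\,dm_V ,
\]
the equality being Lemma \ref{Gauss}. Since $m_V$ has compact support, convergence of moments implies weak convergence.
\end{proof}

\subsection{Proof of Theorem \ref{Szego}}
The finite measure $\mu=|a|\sigma$ is rectifiable. By \cite[Theorem 2.83]{AFP}, applied in charts, at $\mu$-almost every $x$ its dilates about $x$ by $1/\eps$, multiplied by $\eps^{-d}$, converge vaguely to $|a(x)|\calH^d|_{T_x\Gamma}$. At such a point $\mu(B(x,\eps))\le C_x\eps^d$ for small $\eps$, and hence for all $\eps$ because $\mu$ is finite. Almost every $x$ is also a $\mu$-Lebesgue point of $a/|a|$. Thus Proposition \ref{Local} applies, with $x_k=x$ and $V=T_x\Gamma$, at $\mu$-almost every $x$.

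Write $\varphi(t)=tg(t)$ with $g$ bounded and continuous away from $0$. In \eqref{trace} only the terms with $\alpha_i\ne0$ matter, and for these the limit measure has no atom at $0$. So the integrand in \eqref{trace} converges almost everywhere to
\[
\sum_i\alpha_i\int g(\alpha_it)\,dm_w(t)=\int\tr\varphi(ta(w))\,d\nu_w(t).
\]
It is bounded by $C\norm g_\infty|a(w)|$, and dominated convergence gives \eqref{limit}. \qed

\subsection{Bounding the traces}
Let $\rho_k$ be $(\pi/k)^{d/2}$ times the counting measure of the non-zero eigenvalues of $S_a$. Its small eigenvalues are controlled by the classical device of imposing vanishing at the points of a net and applying the Schwarz lemma.

\begin{lemma}\label{Small}
Under {\rm(M)}, $\rho_k(\{|t|\ge e^{-\tau}\})\le CW(\tau)$ for all $\tau\ge3$ and all $k$.
\end{lemma}
\begin{proof}
Let $Q$ be the orthogonal projection onto a closed subspace $Z\subset\calB_k$, and suppose that $\norm{Qe_w}^2\le Ce^{-\tau}$ on $F$. Then $\norm{QS_aQ}_1\le Ck^{d/2}e^{-\tau}$, while $S_a-QS_aQ$ has rank at most $2D\codim Z$. Therefore the number $n_k(\tau)$ of eigenvalues of modulus at least $e^{-\tau}$ satisfies
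\begin{equation}\label{count}
n_k(\tau)\le2D\codim Z+Ck^{d/2}.
\end{equation}

Fix a small $\eps_0>0$ and put $\eps=\eps_0\min(1,\sqrt{\tau/k})$. Cover $F$ by $O(\eps^{-d})$ balls of radius $\eps$ centered in $F$. Let $Z$ consist of the sections vanishing to order $M$ at all the centers, so that $\codim Z\le C\eps^{-d}M^N$.

Around each center there are holomorphic coordinates $z$ and a holomorphic frame of $L$ of norm $e^{O(|z|^2)}$, with uniform constants. The ball lies in $\{|z|\le C_1\eps\}$. Let $f$ represent $(\pi/k)^{N/2}\psi$ in this frame, where $\psi\in Z$ is a unit vector. Since $|\inner\psi{e_w}|\le C$, we have $|f|\le Ce^{Ck\eps^2}$ for $|z|\le2C_1\eps$. The Schwarz lemma gains a factor $2^{-M}$ on $|z|\le C_1\eps$. Hence
\[
\norm{Qe_w}\le C2^{-M}e^{Ck\eps^2}\le C2^{-M}e^{C\tau}\qquad(w\in F).
\]
Taking $M$ to be a large multiple of $\tau$ in \eqref{count} gives
\[
n_k(\tau)\le C\big(k^{d/2}\tau^{N-d/2}+\tau^N\big).
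\]
This proves the lemma when $W=\tau^N$, and in the other two cases when $\tau\le k$.

Now let $\tau\ge k$. If $X$ is compact, then $n_k(\tau)\le D\dim\calB_k\le Ck^N\le Ck^{d/2}\tau^{N-d/2}$. If $X=\C^N$ and $F\subset B(0,R)$, let $Z$ consist of the functions vanishing to order $M$ at $0$. Then
\[
\norm{Qe_w}^2=e^{-k|w|^2}\sum_{j\ge M}\frac{(k|w|^2)^j}{j!}\le\frac{(kR^2)^M}{M!}\le\Big(\frac{ekR^2}M\Big)^M .
\]
Take $M=\lceil B\tau/\log(e+\tau/k)\rceil$. For a large constant $B$ we have $M/(ekR^2)\ge(e+\tau/k)^{1/2}$, and the last expression is at most $e^{-\tau}$. Since $\log\tau\le(1+\log k)\log(e+\tau/k)$,
\[
\codim Z\le M^N\le C(1+\log k)^N(\tau/\log\tau)^N\le Ck^{d/2}W(\tau).\qedhere
\]
\end{proof}

\begin{lemma}\label{Large}
Under {\rm(A)}, if $\Psi$ is convex and non-decreasing on $[0,\infty)$ and vanishes near $0$, then $\int\Psi(|t|)\,d\rho_k\le C\int\Psi(C_0|a|)\,d\sigma$, with $C$ independent of $\Psi$.
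\end{lemma}
\begin{proof}
Such a $\Psi$ is a positive superposition of the functions $(t-u)_+$ with $u>0$, so it suffices to treat these. Write $a=b+b'$ with $|b|\le u/C_0$ and $|b'|=(|a|-u/C_0)_+$. Then $\norm{S_b}\le u$ by Lemma \ref{Bounds}, so the singular values satisfy $s_j(S_a)\le u+s_j(S_{b'})$. Thus $\sum_j(s_j(S_a)-u)_+\le\norm{S_{b'}}_1$, and \eqref{trnorm} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Test}}
Under the hypotheses of (a), Lemma \ref{Small} and Tonelli's theorem give, for $t_0\le e^{-3}$,
\[
\int_{|t|\le t_0}|\varphi|\,d\rho_k\le\int_0^{t_0}\rho_k(\{|t|\ge s\})\,d\varphi^*(s)\le C\int_0^{t_0}W(\log(1/s))\,d\varphi^*(s).
\]
This tends to $0$ with $t_0$, uniformly in $k$.

Under the hypotheses of (b), convexity gives $\Phi(t)\le2(\Phi(t)-\Phi(R))$ for $t\ge2R$. By Lemma \ref{Large},
\[
\int_{|t|\ge2R}|\varphi|\,d\rho_k\le C\int\big(\Phi(C_0|a|)-\Phi(R)\big)_+\,d\sigma,
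\]
which tends to $0$ as $R\to\infty$, uniformly in $k$. If $a$ is bounded, so are the spectra.

By Theorem \ref{Szego}, $\rho_k\to\rho$ vaguely on $\R\setminus\{0\}$. By lower semicontinuity $\rho$ therefore obeys the same bounds on the open tails. Cutting $\varphi$ off near $0$, near $\infty$, or both, and applying Theorem \ref{Szego} to what remains, proves (a) and (b).

\smallskip
For (c), put
\[
G_n=\{n^{-(N+1)}(\zeta_1,\dots,\zeta_N):\zeta_j^n=1\},\qquad\delta_n=n^{-2N(N+1)n}.
\]
Let $\Gamma$ be a union of closed flat $d$-dimensional discs, one of radius $\delta_n$ centered at each point of $G_n$, for all $n\ge2$. It is rectifiable and has finite measure. The discs with $n^{-(N+1)}\le\eps$ lie in $B(0,C\eps)$. There are at most $1/\eps$ others, each covered by $C(1+(\delta_n/\eps)^d)$ balls of radius $\eps$. So (M) holds with $F=\Gamma\cup\{0\}$.

Let $f=\sum c_\beta z^\beta$ have degree less than $n$ in each variable, with $\sum|c_\beta|^2=1$. The mean of $|f|^2$ over $G_n$ is $\sum|c_\beta|^2n^{-2(N+1)|\beta|}\ge\delta_n$. Also $|\nabla f|\le Cn^{N+1}$ on the unit polydisc. Hence, for large $n$, $|f|\ge\delta_n^{1/2}/2$ on one of the discs of radius $\delta_n$, and
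\[
\int_\Gamma|f|^2e^{-k|z|^2}d\sigma\ge c_k\delta_n^{1+d},\qquad\text{while}\qquad
\int_{\C^N}|f|^2e^{-k|z|^2}\le\pi^Nn^{Nn}.
\]
By the min-max principle $S_1$ has at least $n^N$ eigenvalues above $e^{-C_kn\log n}$. Thus $n_k(\tau)\ge c_k(\tau/\log\tau)^N$ for large $\tau$. As $\Tr\varphi(S_1)=\int n_k(\log(1/t))\,d\varphi(t)$, (c) follows.

\smallskip
For (d), suppose $V+JV=\C^N$. Then $V\cap JV=\ker(K_V^2+1)$ has real dimension $2(d-N)$, so exactly $d-N$ of the $\lambda_\ell$ equal $1$. By \eqref{defnu}, $\nu_V([e^{-\tau},\infty))$ is asymptotic to a positive multiple of $\tau^{d_0/2+r-(d-N)}=\tau^{N-d/2}$. Fatou's lemma gives $\rho(\{|t|\ge e^{-\tau}\})\ge cW(\tau)$ for large $\tau$, so $\int\varphi\,d\rho=\infty$. By lower semicontinuity $\int\varphi\,d\rho_k\to\infty$. \qed

\section{Proof of the converse}

We prove Theorem \ref{Converse}. The implication (ii)$\Rightarrow$(i) and the value of the limit were obtained in \S3.2. Assume (i), call the operator $S$, and fix a point $x$ at which the convergence holds.

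We first show that $\mu(B(x,\eps))\le C\eps^s$ for all $\eps$. If not, there are $\eps_j\to0$ with $\theta_j=\eps_j^{-s}\mu(B(x,\eps_j))\to\infty$. Put $\gamma_j=\max(\theta_j^{-1/(2s)},\eps_j^{1/2})$ and $k_j=\lceil\gamma_j^2/\eps_j^2\rceil$. Then
\[
k_j\to\infty,\qquad\sqrt{k_j}\,\eps_j\to0,\qquad M_j:=(k_j/\pi)^{s/2}\mu(B(x,\eps_j))\to\infty .
\]
Take $k=k_j$. By \eqref{K2}, $\norm{e_w-e_x}\to0$ uniformly for $w\in B(x,\eps_j)$. If $Q$ is the spectral projection of $S$ for $[0,R]$, then
\[
CR\ge\inner{SQe_x}{Qe_x}\ge M_j\inf_{w\in B(x,\eps_j)}|\inner{Qe_x}{e_w}|^2\ge M_j\big(\norm{Qe_x}^2-o(1)\big)_+^2 .
\]
So $m_{k_j,x}([0,R])=\norm{Qe_x}^2\to0$ for every $R$, contradicting (i).

By this growth bound, \eqref{K1} and \eqref{tail}, $\norm{Se_x}\le Ck^{s/2}\int|\kappa_k(w,x)|\,d\mu$ is bounded. The second moments of $m_{k,x}$ are therefore bounded, and the first moments converge to the mean $\beta$ of the limit. Here $0<\beta<\infty$, because the limit is not $\delta_0$. The first moment is $(k/\pi)^{s/2}\int|\kappa_k(x,w)|^2d\mu(w)$. Using \eqref{K2} where $d_k(x,w)\le R$ and \eqref{tail} elsewhere, we find
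\[
\int e^{-k\dist(x,w)^2}d\mu(w)\sim\beta(\pi/k)^{s/2}.
\]
By monotonicity this also holds as $k\to\infty$ through real values. Karamata's Tauberian theorem now shows that $\eps^{-s}\mu(B(x,\eps))$ has a positive finite limit as $\eps\to0$.

This holds at $\mu$-almost every $x$. By the theorems of Marstrand and Preiss (\cite{Pr}; \cite[Theorems 14.10 and 17.8]{Mat}), a non-zero Radon measure in Euclidean space with this property satisfies (ii). For general $X$, restrict $\mu$ to small balls and use Nash's isometric embedding theorem. The embedding does not change densities, since the ratio of chordal to geodesic distance tends to $1$ at small scales. \qed

\section{Locating the spectrum}

We prove Theorem \ref{Spectrum}. Write $S=S_a$ and $F=\supp a$. The moments of $m_V$ are continuous in $V$ by Lemma \ref{Gauss}, and its support lies in $[0,2^{d/2}]$. So $w\mapsto m_w$ is weakly continuous, and $\Sigma=\{0\}\cup\supp\rho$. By Theorem \ref{Szego}, every neighborhood of a non-zero point of $\Sigma$ contains eigenvalues for all large $k$.

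The spectra are uniformly bounded, so it remains to exclude a subsequence of eigenvalues $t_k\to t_*\notin\Sigma$. We use an argument of Shnol type. Let $\psi_k$ be an eigenvector for $t_k\neq0$, and let $x_k$ maximize $|\inner{\psi_k}{e_w}|$ over $w\in F$. The maximum is positive since $t_k\ne0$. We may assume that $x_k\to x\in F$. Since $\Gamma$ is $C^1$ and $a$ is continuous, Proposition \ref{Local} applies to this sequence, with $V=T_x\Gamma$.

Choose a real polynomial $f$ with $f(t_*)=1$ and $|f|\le1/2$ on $\Sigma$. For $n\ge1$,
\[
t_kf(t_k)^n\inner{\psi_k}{e_{x_k}}=\inner{S\psi_k}{f(S)^ne_{x_k}}=\int_Fa(w)\inner{\psi_k}{e_w}\inner{e_w}{f(S)^ne_{x_k}}\,d\sigma_k(w).
\]
By the choice of $x_k$,
\[
|t_k|\,|f(t_k)|^n\le\norm a_\infty\int_F|\inner{e_w}{f(S)^ne_{x_k}}|\,d\sigma_k(w).
\]
By \eqref{powers} the integrand is at most $C_1^ne^{-cd_k(x_k,w)/2}$. For a large constant $B$, \eqref{tail} then bounds the part of the integral where $d_k(x_k,w)\ge Bn$ by $C2^{-n}$. The remaining part is at most $C(Bn)^d\norm{f(S)^ne_{x_k}}$. By Proposition \ref{Local},
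\[
\lim_k\norm{f(S)^ne_{x_k}}^2=\int f(a(x)t)^{2n}\,dm_x(t)\le4^{-n}.
\]
Letting $k\to\infty$ gives $|t_*|\le Cn^d2^{-n}$ for every $n$. Hence $t_*=0\in\Sigma$, a contradiction. \qed

\section{The asymptotic expansion}

We prove Theorem \ref{Expansion}. On an interval containing all the spectra, write $\varphi(t)=tg(t)$ with $g\in C_0^\infty(\R)$. By \eqref{trace} and Fourier inversion it suffices to prove the following. Uniformly for $x\in\supp a$, $\inner{e^{itS_a}e_x}{e_x}$ has an expansion in even powers of $h=k^{-1/2}$, in which each coefficient and each remainder grows at most polynomially in $t$. All estimates below are uniform in $x$.

\subsection{Localization}
Let $V=T_x\Gamma$. Near $x$, $\exp_x^{-1}\Gamma$ is a graph $Y(y)=y+O(|y|^2)$ over $\{y\in V:|y|<\delta\}$, with $Y(y)-y\perp V$. Let $\chi$ be a cutoff on $\Gamma$, compactly supported in this patch and equal to $1$ for $|y|\le\delta/2$, and put $S'=S_{\chi a}$. Duhamel's formula and \eqref{prop} give, for every $m$,
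\[
\inner{(e^{itS_a}-e^{itS'})e_x}{e_x}=O\big(h^{m-d}\jap t^{m+1}\big).
\]
So we may work with $S'$. Let $\eta_y$ be the coherent state at $\exp_xY(hy)$ if $|y|<\delta/h$, with the phases of \eqref{K2}, and put $\eta_y=0$ otherwise. Then
\[
S'=\int_Vb(hy)\inner\cdot{\eta_y}\eta_y\,dy,\qquad b\in C_0^\infty(\{|y|<\delta\}).
\]
The function $v(t,y)=\inner{e^{itS'}\eta_0}{\eta_y}$ solves $\partial_tv=iA_hv$, where $A_h$ has kernel $\inner{\eta_{y'}}{\eta_y}b(hy')$. We have to expand $v(t,0)$.

Let $\calY_m$ be the space of Borel functions on $V$ with finite norm $\sup\jap y^m|f(y)|$. By \eqref{K1}, $A_h$ is bounded on each $\calY_m$. The exponential series shows that $e^{itA_h}-1$ has kernel $ib(hy')\int_0^t\inner{e^{isS'}\eta_{y'}}{\eta_y}ds$. By \eqref{prop},
\begin{equation}\label{growth}
\norm{e^{itA_h}}_{\calY_m\to\calY_m}\le C_m\jap t^{m+d+2}.
\end{equation}
The same bound holds for the operator $A_0$ with kernel $b(0)\kappa_0(y,y')$: apply Lemma \ref{Bounds} with $X=\C^N$, $k=1$, $\Gamma=V$ and a constant amplitude.

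\subsection{Expansion of the kernel}
The function $u=Y(hy)/h$ is smooth in $(h,y)$, equals $y$ at $h=0$, and changes sign under $(h,y)\mapsto(-h,-y)$. Moreover $\partial_h^ju=O(|y|^{j+1})$, and $|u-u'|\ge|y-y'|$ for $u'=Y(hy')/h$. Insert $u,u'$ in \eqref{K2} and apply Taylor's formula in $h$. For each $n$ we obtain an $M$ such that, for all $m$ and all $y,y'\in V$,
\[
\inner{\eta_{y'}}{\eta_y}b(hy')=\sum_{j<n}h^jQ_j(y,y')\kappa_0(y,y')+O\big(h^n\jap{y'}^M\jap{y-y'}^{-m}\big).
\]
Here $Q_0=b(0)$, and $Q_j$ is a polynomial with the parity of $j$. The term $O(h^\infty)$ in \eqref{K2} is absorbed because $|y-y'|\le2\delta/h$ on the patch. Off the patch the left side vanishes, and the sum is absorbed because $h(|y|+|y'|)\ge\delta$. The same expansion, with other polynomials, holds without the factor $b(hy')$.

Consequently, for every $m$,
\[
A_h=\sum_{j<n}h^jA_j+O(h^n)\ \text{ from }\calY_{m+M}\text{ to }\calY_m,\qquad
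v(0,\cdot)=\sum_{j<n}h^jf_j+O(h^n)\ \text{ in }\calY_m .
\]
The function $f_j$ has the parity of $j$, and $A_j$ changes parity by $(-1)^j$.

\subsection{End of the proof}
Define $v_j$ recursively by
\[
\partial_tv_j=i\sum_{l=0}^jA_lv_{j-l},\qquad v_j(0,\cdot)=f_j .
\]
By Duhamel's formula and \eqref{growth} for $A_0$, each $v_j$ grows at most polynomially in $t$ in every $\calY_m$, and has the parity of $j$ in $y$. The error $E=v-\sum_{j<n}h^jv_j$ satisfies $E(0,\cdot)=O(h^n)$ and $(\partial_t-iA_h)E=O(h^n\jap t^{M'})$ in $\calY_0$. By Duhamel's formula and \eqref{growth} again, $E=O(h^n\jap t^{M''})$ in $\calY_0$. Now set $y=0$, where the $v_j$ of odd index vanish. This is the required expansion, and Theorem \ref{Szego} identifies the leading coefficient. \qed

\appendix
\section{Computing the moments of the model}

The following identity is equivalent to the Hessian computation in \cite{PU}. We include a short proof.

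\begin{lemma}\label{Gauss}
For $n\ge1$,
\[
\pi^{-(n-1)d/2}\int_{V^{n-1}}\kappa_0(0,v_1)\kappa_0(v_1,v_2)\cdots\kappa_0(v_{n-1},0)\,dv=\frac{2^{d(n-1)/2}}{\Delta_n(V)}=\int t^{n-1}dm_V .
\]
\end{lemma}
\begin{proof}
The second equality is \eqref{mellin}. For the first, split $V$ orthogonally into $d_0$ lines in $\ker K_V$ and $r$ invariant planes, on which $\omega(u,v)=\lambda_\ell\,u\wedge v$. The integral factors accordingly. Each line contributes an ordinary convolution of Gaussians, equal to $2^{(n-1)/2}n^{-1/2}$.

On a plane, put $g_\alpha(u,v)=e^{-\alpha|u-v|^2/2+i\lambda u\wedge v}$. Completing the square gives
\[
\frac1\pi\int_{\R^2}g_\alpha(u,w)g_1(w,v)\,dw=\frac2{1+\alpha}\,g_{(\alpha+\lambda^2)/(1+\alpha)}(u,v).
\]
By induction, $\pi^{1-n}$ times the $n$-fold composition of $g_1$ is $c_ng_{\alpha_n}$, where
\[
c_n=\frac{2^n\lambda}{(1+\lambda)^n-(1-\lambda)^n},\qquad
\alpha_n=\lambda\,\frac{(1+\lambda)^n+(1-\lambda)^n}{(1+\lambda)^n-(1-\lambda)^n}.
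\]
Thus each plane contributes $c_n$, and the product of all the factors is $2^{d(n-1)/2}/\Delta_n(V)$.
\end{proof}

\end{document}
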